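\documentclass[a4paper]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the infinitesimal martingale representation for
non-monotone information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen's infinitesimal martingale representation describes how a
conditional expectation evolves when information both arrives and is deleted.
We derive it by writing down the pathwise differential of the conditional
density and taking one expectation. The proof covers every integrable claim,
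simultaneous events and jump times with atoms. It also shows that the order of
summation matters. The formula always holds if the sum over event types is taken
inside the conditional expectation, and it holds in the original order whenever
its series converge for the modulus of the claim. An example shows that the
original statement is false without such a proviso.
\end{abstract}

\section{Introduction}

An insurer who is obliged to delete data values an integrable claim $\xi$ at
time $t$ by $\E[\xi|\G_t]$, where the sigma-algebras $\G_t$ can shrink as well
as grow. This process need not be a martingale. For information generated by a
marked point process with deletions, Christiansen (2018, Theorem 6.1) found the
following substitute for the martingale representation:\footnote{Statement
numbers and comments refer to the arXiv text. Its formula (1.2) prints the index
set as $\mathcal M$, while its proof and its Theorem 7.1 use $\mathcal N$, as we
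do.}
\begin{align}\label{Rep}\begin{split}
\E[\xi|\G_t]-\E[\xi|\G_0]
&=\sum_{I\in\mathcal N}\int_{(0,t]\times E_I}G_I(u-,u,e)\,(\mu_I-\nu_I)(\d(u,e))\\
&\quad+\sum_{I\in\mathcal N}\int_{(0,t]\times E_I}G_I(u,u,e)\,(\rho_I-\mu_I)(\d(u,e)).
\end{split}\end{align}
The measure $\mu_I$ records the event that exactly the arrivals and deletions
listed in $I$ occur together. The measures $\nu_I$ and $\rho_I$ compensate it
forwards and backwards in time, and $G_I$ is an explicit difference of
conditional means.

The original proof writes $\E[\xi|\G_t]$ as a quotient. It bounds the
denominator by a geometric argument in the plane, shows that the quotient has
finite variation, and finds the dynamics of the numerator by a limit along
partitions. It then integrates by parts twice, rearranges the jump terms and
divides by a Radon--Nikodym argument.

We differentiate the conditional density instead. While the state of information
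is $M$, the value of the claim is $\E_M[\xi D_t]$, where $D_t$ is the indicator
of that state divided by its probability. The density changes on paths that
leave the state, on paths that enter it, and, through the normalising constant,
on paths that stay. Since its mass is constant, we may centre $\xi$ as we like
before integrating against $\d D$. Centring at the mean over the paths that stay
removes their contribution. The exits then give the $\nu$-terms of \eqref{Rep}
and the entries give the $\rho$-terms. No quotient rule, partition limit or
separate treatment of atoms is needed. The bound on the denominator reduces to
the fact that a random time almost surely avoids the null half-lines of its own
law.

One point of the statement has to be corrected. Christiansen (2018) asserts
\eqref{Rep} for every integrable $\xi$, but the proofs of Theorem 4.1 and
Proposition 4.4 there treat each state as being visited only once. The framework
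allows repeated visits, and then \eqref{Rep} can fail, even if both series
converge absolutely (Example \ref{Counter}). We prove the formula for every
integrable $\xi$ with the sum over $I$ taken inside the conditional expectation.
We obtain it exactly as written whenever its series converge for $|\xi|$. This
includes all bounded claims, and all integrable claims if no state is revisited.

Explicit representations of jump process martingales by quotients of conditional
probabilities go back to Chou \& Meyer (1975), Jacod (1975), Davis (1976) and
Elliott (1976), and the fact about half-lines is standard in that theory. The
framework below, the formulas for $\nu_I$, $\rho_I$ and $G_I$, Proposition
\ref{Bayes} and the observation that the $\mu$-terms partly cancel are due to
Christiansen (2018). Christiansen \& Furrer (2021) apply the representation to
reserves in a model where no state is revisited. Christiansen \& Wendt (2026)
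handle repeated visits in a finite state model with square-integrable jump
counts; they use Christiansen's bound on the denominator to show that reserves
have finite variation. Our centring step is a version of the score identity of
statistics, by which the derivative of a mean is the covariance with the
logarithmic derivative of the density. We use no result of the cited papers,
only standard measure theory.

Section 2 fixes the notation and Section 3 introduces the densities. The
representation is proved in Section 4. Section 5, which is not needed for that
proof, uses the same densities to recover the compensator property and the
extension to processes. Section 6 contains the counterexample.

\section{Jump process framework}

Let $\Omega$ and $E$ be Polish spaces with their Borel sets, and let $P$ be a
probability measure on $\Omega$. For each odd $i\in\mathbb N$, a piece of
information $Z_i=Z_{i+1}$ with values in $E$ arrives at a random time $T_i$ and
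is deleted at a random time $T_{i+1}$. The times take values in $[0,\infty]$,
and $T_i<T_{i+1}$ unless both are infinite. We assume that
\begin{align}\label{FiniteN}
\E[N_t]<\infty\quad\text{for all }t\ge0,\qquad N_t:=\#\{i\in\mathbb N:T_i\le t\}.
\end{align}
After a change on a null set, all $N_t$ are finite everywhere.

Let $\mathcal M$ consist of the finite sets of odd numbers and $\mathcal N$ of
the non-empty finite subsets of $\mathbb N$. Write $Z_I:=(Z_i)_{i\in I}$ and
$E_I:=E^{|I|}$. The state
\[
S_t:=\{i\text{ odd}:T_i\le t<T_{i+1}\}
\]
is a right-continuous step process with values in $\mathcal M$, and we put
$\I^M_t:=\mathbf 1_{\{S_t=M\}}$. The sigma-algebra $\G_t$ is generated by the
null sets and the events $\{S_t=M,\ Z_M\in B\}$, for $M\in\mathcal M$ and Borel
sets $B$. Replacing $S_t$ by $S_{t-}$ gives $\G^-_t$.

For $I\in\mathcal N$, let $Q_I$ be the finite time $u$ with $\{i:T_i=u\}=I$, and
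let $Q_I:=\infty$ if there is none. Put $R_I:=(Q_I,Z_I)$. The measure $\mu_I$ is
the unit mass at $R_I$ if $Q_I<\infty$ and is zero otherwise. No piece arrives
and is deleted at the same moment. Hence the jump times of $S$ are exactly the
times $Q_I\in(0,\infty)$, each jump belongs to one $I$, and
\begin{align}\label{Jump}
S_{Q_I}=S_{Q_I-}\,\triangle\,I^*,\qquad
I^*:=\{i\text{ odd}:i\in I\text{ or }i+1\in I\}.
\end{align}

Fix regular versions $P_M$ of $P(\,\cdot\,|Z_M=z)$ and $P_{M,R_I=r}$ of
$P(\,\cdot\,|Z_M=z,R_I=r)$, both evaluated at $z=Z_M$. Any versions will do, in
particular those of Christiansen (2018), which omit from $Z_M$ the marks
contained in $R_I$. The corresponding expectations are $\E_M$ and
$\E_{M,R_I=r}$, and $P_M^{R_I}$ is the law of $R_I$ under $P_M$. Outside one
null set we have
\begin{align}\label{Disint}
\int\E_{M,R_I=r}[f(r,\cdot)]\,P_M^{R_I}(\d r)=\E_M[f(R_I,\cdot)]
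\end{align}
for all $M$, $I$ and all measurable $f$ that are non-negative or make the right
side absolutely convergent. Indeed, the tower property gives this for the
indicators of a countable generating $\pi$-system of rectangles, and a monotone
class argument does the rest.

Quotients with denominator zero and conditional expectations that do not exist
are set to zero. On $(0,\infty)\times E_I$ define
\begin{align}\label{NuRho}\begin{split}
\nu_I(\d(u,e))&:=\sum_{M\in\mathcal M}\I^M_{u-}\,
 \frac{\E_{M,R_I=(u,e)}[\I^M_{u-}]}{\E_M[\I^M_{u-}]}\,P_M^{R_I}(\d(u,e)),\\
\rho_I(\d(u,e))&:=\sum_{M\in\mathcal M}\I^M_{u}\,
 \frac{\E_{M,R_I=(u,e)}[\I^M_{u}]}{\E_M[\I^M_{u}]}\,P_M^{R_I}(\d(u,e)).
\end{split}\end{align}
For an integrable random variable $\xi$ and $s\in\{u-,u\}$, let
\begin{align}\label{DefG}
G_I(s,u,e):=\sum_{M\in\mathcal M}\I^M_s\bigg(
\frac{\E_{M,R_I=(u,e)}[\I^M_s\,\xi]}{\E_{M,R_I=(u,e)}[\I^M_s]}-c^M_u\bigg),
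\qquad
c^M_u:=\frac{\E_M[\I^M_{u-}\I^M_u\,\xi]}{\E_M[\I^M_{u-}\I^M_u]}.
\end{align}

\section{Conditional densities}

Once the observed outcome $\omega$ is fixed, each $P_M$ is an ordinary
probability measure on $\Omega$. For almost every $\omega$, the expectations
$\E_M[|\xi|]$ and $\E_M[N_t]$ are finite for all $M$ and $t$. Put
\[
p^M_u:=\E_M[\I^M_u],\qquad h^M_u:=\frac{\I^M_u(\omega)}{p^M_u},\qquad
D^M_u:=h^M_u\,\I^M_u .
\]
The functions $p^M$, $h^M$ and $c^M$ are always evaluated at $\omega$, so they
are non-random under $P_M$. In contrast, $D^M$ is a stochastic process on
$(\Omega,P_M)$. On $[0,t]$ it vanishes unless $M$ is one of the finitely many
states that $\omega$ visits there. All sums over $M$ below are therefore finite.

\begin{lemma}\label{Positive}
For almost every $\omega$ the following holds for all $M$ and $t$. The function
$h^M$ is c\`adl\`ag with finite variation on $[0,t]$,
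\[
h^M_{u-}=\frac{\I^M_{u-}(\omega)}{\E_M[\I^M_{u-}]},\qquad
\E_M[D^M_u]=\I^M_u(\omega),
\]
and $c^M$ is bounded on $\{u\in(0,t]:h^M_{u-}+h^M_u>0\}$.
\end{lemma}

\begin{proof}
For any law on $[0,\infty]$, the union of all null half-lines $[v,\infty]$ is
null, because countably many of them have the same union. The same is true of
the intervals $[0,v]$. Apply this to the conditional laws, given $Z_M$, of
\[
\alpha_s:=\sup\{u\le s:S_u\ne M\},\qquad \beta_s:=\inf\{u\ge s:S_u\ne M\},
\]
where $\sup\emptyset:=0$ and $\inf\emptyset:=\infty$. For almost every $\omega$,
all $M$ and all rational $s>0$ we obtain
\[
\delta_s:=\min\big\{P_M(\alpha_s\le\alpha_s(\omega)),\
P_M(\beta_s\ge\beta_s(\omega))\big\}>0 .
\]
Let $[a,b)$ be a maximal interval on which $S(\omega)=M$, and pick a rational
$s\in(a,b)$. Then $a=\alpha_s(\omega)$ and $b=\beta_s(\omega)$. The event
$\{S_{u-}=S_u=M\}$ contains $\{\alpha_s\le a\}$ if $a<u\le s$, and it contains
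$\{\beta_s\ge b\}$ if $s<u<b$. Hence
\[
p^M_u\ge\E_M[\I^M_{u-}\I^M_u]\ge\delta_s
\quad\text{and}\quad |c^M_u|\le\E_M[|\xi|]/\delta_s,\qquad a<u<b.
\]
By bounded convergence, $p^M$ is c\`adl\`ag with $p^M_{u-}=\E_M[\I^M_{u-}]$, so
the lower bound extends to $p^M_a$ and $p^M_{b-}$. The variation of $p^M$ on
$[0,t]$ is at most $\E_M[N_t]$. Only finitely many intervals $[a,b)$ meet
$[0,t]$, and $c^M$ is finite at their endpoints. All assertions follow.
\end{proof}

\begin{proposition}\label{Bayes}
The process $Y_t:=\sum_M\E_M[\xi D^M_t]$ is a c\`adl\`ag version of
$\E[\xi|\G_t]$.
\end{proposition}

\begin{proof}
On $\{S_t=M\}$, the variable $\E[\xi|\G_t]$ almost surely equals $g(Z_M)$ for
some Borel function $g$. Conversely, $\I^M_t$ times any Borel function of $Z_M$
is $\G_t$-measurable. Hence
\[
\E_M[\I^M_t\xi]=\E_M\big[\I^M_t\,\E[\xi|\G_t]\big]=g(Z_M)\,p^M_t
\]
almost surely. Multiply by $h^M_t$ and sum over $M$. The paths are c\`adl\`ag by
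Lemma \ref{Positive} and dominated convergence.
\end{proof}

\section{Infinitesimal martingale representations}

From now on $\E[\xi|\G_t]$ means $Y_t$. For fixed $t$, integrals without a
stated domain run over $(0,t]$ or $(0,t]\times E_I$. Let $N^M_t\le N_t$ be the
number of jumps of $\I^M$ in $(0,t]$. The centred contributions of an exit from
$M$ and of an entry into $M$ are the random variables
\[
\Phi^M_I:=\int(\xi-c^M_u)\,D^M_{u-}\,\d\mu_I,\qquad
\Psi^M_I:=\int(\xi-c^M_u)\,D^M_{u}\,\d\mu_I
\]
on $(\Omega,P_M)$.

\begin{theorem}\label{Main}
Let $\xi$ be integrable. For all $I$ and $e$, the process $u\mapsto G_I(u-,u,e)$
is adapted to $\G^-$ and the process $u\mapsto G_I(u,u,e)$ is adapted to $\G$.
Outside one null set, the following holds for all $t\ge0$.
\begin{itemize}
\item[(a)] Each integral in \eqref{Rep} converges absolutely, and
\begin{align}\label{Terms}
\int G_I(u-,u,e)\,\d\nu_I=\sum_M\E_M[\Phi^M_I],\qquad
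\int G_I(u,u,e)\,\d\rho_I=\sum_M\E_M[\Psi^M_I].
\end{align}
Equation \eqref{Rep} holds if these terms are summed over $I$ inside $\E_M$,
that is,
\begin{align}\label{RepInside}
Y_t-Y_0=\sum_I\int\big(G_I(u-,u,e)-G_I(u,u,e)\big)\,\d\mu_I
+\sum_M\E_M\Big[\sum_I(\Psi^M_I-\Phi^M_I)\Big].
\end{align}
\item[(b)] If the two series in \eqref{Rep} converge with $|\xi|$ in place of
$\xi$, then they converge absolutely for $\xi$, and \eqref{Rep} holds as
written. The hypothesis is satisfied if $\E_M[|\xi|N^M_t]<\infty$ for all $M$.
\end{itemize}
\end{theorem}

Thus for $\xi\ge0$, equation \eqref{Rep} holds whenever its right side is
defined. The last condition in (b) is automatic if $\xi$ is bounded or, more
generally, if $\E[|\xi|N_t]<\infty$. It holds for every integrable $\xi$ if the
number of visits to each state is bounded, for instance in the classical case
without deletions.

\begin{proof}
By \eqref{DefG}, $G_I(s,u,e)$ is a measurable function of $(S_s,Z_{S_s},u,e)$.
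This gives the adaptedness.

\emph{Step 1: the differential of the density.} Fix $\omega$ and $M$, and drop
the superscript $M$. Between the times $Q_I$ the indicator $\I$ is constant, and
at these times $\I_{u-}\I_u=0$ because the state changes. So every path of
$D=h\,\I$ satisfies
\begin{align}\label{dD}
\d D_u=\I_{u-}\I_u\,\d h_u+\sum_I(D_u-D_{u-})\,\mu_I(\d u\times E_I).
\end{align}
Integrating $\xi-c_u$ against both sides gives
\begin{align}\label{Key}
\xi\,(D_t-D_0)-\int c_u\,\d D_u
=\int(\xi-c_u)\,\I_{u-}\I_u\,\d h_u+\sum_I(\Psi_I-\Phi_I).
\end{align}
By \eqref{dD}, the variation of $D$ on $[0,t]$ is at most
\begin{align}\label{Var}
\int|\d h_u|+N^M_t\sup_{u\le t}h_u ,
\end{align}
which is $P_M$-integrable. By Lemma \ref{Positive}, $c$ is bounded on a set that
carries both $\d h$ and $\d D$. Hence the first three terms of \eqref{Key} are
$P_M$-integrable, and so is the fourth.

Now apply $\E_M$. The $\d h$-integral has mean zero by Fubini's theorem, since
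$\E_M[(\xi-c_u)\I_{u-}\I_u]=0$ by the definition of $c_u$. Since
$\E_M[D_u]=\I_u(\omega)$, the mean of the random signed measure $\d D$ is
$\d\I(\omega)$, so $\int c_u\,\d D_u$ has mean $\int c_u\,\d\I_u(\omega)$.
Summing over $M$ yields
\begin{align}\label{Almost}
Y_t-Y_0=\sum_{0<u\le t}\big(c_u^{S_u(\omega)}-c_u^{S_{u-}(\omega)}\big)
+\sum_M\E_M\Big[\sum_I(\Psi^M_I-\Phi^M_I)\Big].
\end{align}

\emph{Step 2: identification of the terms.} Multiplying \eqref{DefG} by
\eqref{NuRho} gives
\[
G_I(u-,u,e)\,\nu_I(\d(u,e))
=\sum_M\E_{M,R_I=(u,e)}\big[(\xi-c^M_u)D^M_{u-}\big]\,P_M^{R_I}(\d(u,e)),
\]
and likewise for $G_I(u,u,e)\,\rho_I$ with $D^M_u$. As $\mu_I$ has at most one
point, $\Phi^M_I$ and $\Psi^M_I$ are $P_M$-integrable. Thus \eqref{Disint}
gives \eqref{Terms}, with absolute convergence.

For the $\mu$-terms, let $M':=M\triangle I^*$. By \eqref{Jump} we have
$\I^M_{Q_I-}=\I^{M'}_{Q_I}$ on $\{0<Q_I<\infty\}$. Also
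$\sigma(Z_M,R_I)=\sigma(Z_{M'},R_I)$, because $Z_I$ contains the marks
$Z_{I^*}$. At $(u,e)=R_I$, the first fraction in \eqref{DefG} for
$(M,s=u-)$ and that for $(M',s=u)$ are therefore both versions of
\[
\E[\I^M_{Q_I-}\,\xi\,|\,Z_M,R_I]\,\big/\,\E[\I^M_{Q_I-}\,|\,Z_M,R_I]
\]
on $\{0<Q_I<\infty\}$. There are countably many pairs $(M,I)$. So almost surely,
at the point $(u,e)$ of every jump,
\[
G_I(u-,u,e)-G_I(u,u,e)=c_u^{S_u}-c_u^{S_{u-}} .
\]
This turns \eqref{Almost} into \eqref{RepInside} and proves (a).

\emph{Step 3: the order of summation.} Put
\[
W^M:=\sum_I\int(D^M_{u-}+D^M_u)\,\d\mu_I\le N^M_t\sup_{u\le t}h^M_u .
\]
Since $\E_M[W^M]<\infty$, the parts of $\Phi^M_I$ and $\Psi^M_I$ that contain
$c^M$ are absolutely summable over $I$ in $L^1(P_M)$, both for $\xi$ and for
$|\xi|$. Only finitely many $\mu$-terms are non-zero. For $|\xi|$, the remaining
terms of each series in \eqref{Rep} have constant sign by \eqref{Terms}. Hence
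both series converge for $|\xi|$ if and only if
$\sum_M\E_M[|\xi|W^M]<\infty$. In that case
$\sum_I\E_M[|\Phi^M_I|+|\Psi^M_I|]<\infty$ for all $M$, and Fubini's theorem
turns \eqref{RepInside} into \eqref{Rep}. The bound on $W^M$ gives the last
assertion of (b).
\end{proof}

\section{Infinitesimal compensators and optional projections}

Consider increasing sequences of partitions $0=t_0<\dots<t_n=t$ whose mesh tends
to zero. The forward sums of a process $X$ are
$\sum_k\E[X_{t_{k+1}}-X_{t_k}|\G_{t_k}]$, and its backward sums have
$\G_{t_{k+1}}$ in place of $\G_{t_k}$. Following Christiansen (2018), a process
$C$ with $C_0=0$ is an infinitesimal forward (IF) compensator of $X$ if two
conditions hold:
\begin{itemize}
\item for each $t$ and each such sequence, the forward sums of both $X$ and $C$
converge almost surely to $C_t$;
\item the increment of $X-C$ over any interval $[s,t]$ is
$\sigma(\G_u:s\le u\le t)$-measurable.
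\end{itemize}
Then $X-C$ is an IF-martingale. The backward (IB) notions use the backward sums.
The next result shows that the integrals in the two lines of \eqref{Rep} are IF-
and IB-martingales as soon as their $\mu$-parts are integrable.

\begin{proposition}\label{Comp}
Let $K(u,e)=\sum_M\I^M_{u-}\,k_M(Z_M,u,e)$ with Borel functions $k_M$, and
suppose that $\E\int|K|\,\d\mu_I<\infty$ for all $t$. Then $\int K\,\d\nu_I$ is
an IF-compensator of $\int K\,\d\mu_I$. With $\I^M_u$ in place of $\I^M_{u-}$,
the process $\int K\,\d\rho_I$ is an IB-compensator of $\int K\,\d\mu_I$.
\end{proposition}

\begin{proof}
We may assume $K\ge0$. Let $\kappa$ be $\mu_I$ or $\nu_I$, and let $\phi\ge0$ be
a Borel function that vanishes where $p^M_{u-}=0$. For almost every $\omega$,
the variable $Z_M$ is $P_M$-almost surely equal to $Z_M(\omega)$. So
\eqref{Disint} for $\mu_I$, and Tonelli's theorem for $\nu_I$, give
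\[
\E_M\Big[\int\phi(u)\,\I^M_{u-}K\,\d\kappa\Big]
=\int\phi(u)\,k_M(Z_M,u,e)\,\E_{M,R_I=(u,e)}[\I^M_{u-}]\,P_M^{R_I}(\d(u,e)).
\]
Taking for $\phi$ the indicator of $\{p^M_{u-}>0\}$, we find
$\E\int K\,\d\nu_I\le\E\int K\,\d\mu_I<\infty$. By Proposition \ref{Bayes}, the
forward sums of $\int K\,\d\kappa$ equal
$\sum_M\E_M[\int D^M_{s(u)}K\,\d\kappa]$, where $s(u):=t_k$ on $(t_k,t_{k+1}]$.
By dominated convergence they tend to $\sum_M\E_M[\int D^M_{u-}K\,\d\kappa]$.
The choice $\phi(u)=h^M_{u-}$ shows that this is $\int K\,\d\nu_I$ for both
$\kappa$. The increments over $[s,t]$ are measurable functions of the path of
$(S,Z_S)$ on $[s,t]$. The backward case is the same, with $s(u):=t_{k+1}$ and
$u$ in place of $u-$.
\end{proof}

We also obtain Theorem 7.1 of Christiansen (2018), under the corresponding
integrability condition.

\begin{theorem}
Let $X$ be c\`adl\`ag. Suppose that $X^*:=\sup_{u\le t}|X_u|$ is integrable and
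that $\E_M[X^*N^M_t]<\infty$ almost surely for all $M$. If $X$ has an
IB-compensator $C$, then $\E[X_t|\G_t]-\E[X_0|\G_0]-C_t$ almost surely equals
the right side of \eqref{Rep}, with $X_{u-}$ in place of $\xi$ in \eqref{DefG}.
If $C$ is an IF-compensator, the same holds with $X_u$ in place of $X_{u-}$.
\end{theorem}

\begin{proof}
By Proposition \ref{Bayes}, subtracting a backward sum of $X$ from
$\E[X_t|\G_t]-\E[X_0|\G_0]$ leaves
\[
\sum_M\E_M\Big[\sum_kX_{t_k}\big(D^M_{t_{k+1}}-D^M_{t_k}\big)\Big].
\]
This tends to $\sum_M\E_M[\int X_{u-}\,\d D^M_u]$ by dominated convergence, with
$X^*$ times \eqref{Var} as majorant. Now repeat the proof of Theorem \ref{Main},
integrating $X_{u-}-c_u$ against \eqref{dD}. The first term of \eqref{Key}
becomes $\int X_{u-}\,\d D_u$, and all bounds hold with $X^*$ in place of
$|\xi|$. Forward sums lead to $X_{t_{k+1}}$ and hence to $X_u$.
\end{proof}

\section{Example}

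The hypothesis of Theorem \ref{Main}(b) cannot be dropped, and it cannot be
replaced by absolute convergence of the series for $\xi$ itself.

\begin{example}[Binary digits]\label{Counter}
Let $E$ be a single point and $\Omega=\mathbb Z$, with
\[
P(\{0\})=\tfrac13,\quad P(\{\pm n\})=4^{-n},\qquad
\xi(0)=0,\quad\xi(\pm n)=\pm2^n,\qquad n\ge1 .
\]
Then $\E[|\xi|]=2$. Call an interval $[j2^{-n},(j+1)2^{-n})\subset[0,1)$
occupied under the outcome $n$ if $j$ is even, and under the outcome $-n$ if $j$
is odd. Nothing is occupied under the outcome $0$. For each dyadic rational
$v\in[0,1]$ provide two pieces of information $A_v$ and $B_v$, and enumerate all
pieces by the odd numbers. On an occupied interval $[v,w)$, the piece $A_v$ is
held during the first half and $B_w$ during the second half. All other pieces
never arrive. Under $\pm n$ there are $2^{n+1}$ finite times $T_i$, so
\eqref{FiniteN} holds.

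Fix $t\in(0,1)$, and let $d_n(u):=\lfloor2^nu\rfloor\bmod2$ be the $n$th binary
digit of $u\in[0,1)$. The state at time $u$ is $\emptyset$ under $n$ if
$d_n(u)=1$, under $-n$ if $d_n(u)=0$, and always under $0$. Hence
\[
p^\emptyset_u=\tfrac23,\qquad
\E[\xi\,\I^\emptyset_u]=\sum_{n\ge1}2^{-n}\big(2d_n(u)-1\big)=2u-1 .
\]
At $\omega=0$, the left side of \eqref{Rep} is therefore $3t$.

Let $u=j2^{-n}\in(0,1)$ with $j$ odd. The state $\emptyset$ is left at time $u$
under the outcomes $-n,n+1,n+2,\dots$, always through the arrival of $A_u$
alone. It is entered under the outcomes $n,-(n+1),-(n+2),\dots$, always through
the deletion of $B_u$ alone. Both events have probability
$\pi_u=\frac43\,4^{-n}$, and the integral of $\xi$ over each of them is zero.

At $\omega=0$ all $\mu_I$ vanish. The arrival of $A_u$ has $\nu$-mass
$\frac32\pi_u$ at $u$, the deletion of $B_u$ has $\rho$-mass $\frac32\pi_u$ at
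$u$, and both integrands equal $-c^\emptyset_u$ there. No other term occurs.
Since $|c^\emptyset_u|\le\E[|\xi|]/P(\{0\})=6$ and $\sum_u\pi_u<\infty$, the two
series converge absolutely, to $\pm\frac32\sum_{u\le t}c^\emptyset_u\pi_u$. So
the right side of \eqref{Rep} is $0$, and \eqref{Rep} fails on an event of
probability $\frac13$.

The integral of $|\xi|$ over each of the two events is $2^{1-n}$, which is not
summable over the dyadic rationals in $(0,t]$. For the integrable claim $|\xi|$,
the right side of \eqref{Rep} at $\omega=0$ thus reads $-\infty+\infty$. Formula
\eqref{RepInside} is valid for both claims.
\end{example}

\section*{References}

{\small
\begin{list}{}{\leftmargin1cm\itemindent-1cm\itemsep0cm}
\item Chou, C.S., Meyer, P.-A., 1975. Sur la repr\'esentation des martingales
comme int\'egrales stochastiques dans les processus ponctuels. S\'eminaire de
Probabilit\'es IX, Lecture Notes in Mathematics 465. Springer.

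\item Christiansen, M.C., 2018. A martingale concept for non-monotone
information in a jump process framework. arXiv:1811.00952. Journal version:
Time-dynamic evaluations under non-monotone information generated by marked
point processes. Finance and Stochastics 25 (2021), 563--596.

\item Christiansen, M.C., Furrer, C., 2021. Dynamics of state-wise prospective
reserves in the presence of non-monotone information. Insurance: Mathematics and
Economics 97, 81--98. arXiv:2003.02173.

\item Christiansen, M.C., Wendt, O.W., 2026. On the concept of prospective
reserves: unbiased predictors. arXiv:2612.03801.

\item Davis, M.H.A., 1976. The representation of martingales of jump processes.
SIAM J. Control and Optimization 14, 623--638.

\item Elliott, R.J., 1976. Stochastic integrals for martingales of a jump
process with partially accessible jump times. Z. Wahrscheinlichkeitstheorie
verw. Geb. 36, 213--226.

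\item Jacod, J., 1975. Multivariate point processes: predictable projection,
Radon--Nikodym derivatives, representation of martingales.
Z. Wahrscheinlichkeitstheorie verw. Geb. 31, 235--253.
\end{list}}

\end{document}
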